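\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newcommand{\PP}{\mathbb{P}^{3}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\str}{str}

\title[Generically reduced moduli components]{The structure of generically reduced moduli components of stable sheaves on $\mathbb{P}^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the general sheaf of an arbitrary generically reduced component of the moduli scheme of stable torsion-free sheaves on $\PP$, for all ranks and Chern classes. It is an elementary transform of a reflexive sheaf along a disjoint union of distinct points and a generically curvilinear curve. If the reflexive sheaf and the normalization of the curve have zero obstruction spaces, then they are general and vary independently. For smooth curves of this kind we obtain a necessary and sufficient condition for generic reducedness. This is a converse to the known constructions of components by elementary transformations.
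\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Denote by $\mathcal{M}(c_1,c_2,c_3)$ the Gieseker--Maruyama scheme of semistable rank 2 sheaves on $\PP$, and put $\mathcal{M}(k)=\mathcal{M}(0,k,0)$. We also consider the analogous schemes in any rank $r\geq1$. A \emph{component} always means an irreducible component containing a stable sheaf. The set of points where a sheaf $E$ is not locally free is denoted by $\Sing(E)$.

A torsion-free sheaf $E$ determines exact triples
\begin{equation}\label{hull}
0\to E\to F\to Q\to0,\qquad 0\to Q_0\to Q\to L\to0,
\end{equation}
where $F=E^{\vee\vee}$, the sheaf $Q_0$ has finite length, and $L$ is zero or of pure dimension 1. The usual way to find components is to choose $F$ and $Q$, form the kernels $E$, and check that the resulting family is complete in the following sense.

\begin{Definition}
A flat family $\{E_b\}_{b\in B}$ of torsion-free sheaves on $\PP$ is \emph{complete} if $B$ is a smooth irreducible variety and all Kodaira--Spencer maps $T_bB\to\Ext^1(E_b,E_b)$ are surjective.
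\end{Definition}

\noindent A complete family is versal, so it contains all small deformations of its members. A component is generically reduced if and only if it is dominated by a complete family.

Jardim, Markushevich and Tikhomirov \cite{JMT} found such families with $Q$ supported on distinct points or on a smooth complete intersection curve. Components with singularities of mixed dimension were constructed by Ivanov and Tikhomirov \cite{IT} and by Almeida, Jardim and Tikhomirov \cite{AJT}. Ivanov \cite{Iv} then treated the kernels
\begin{equation}\label{main}
0\to E\to F\to L\oplus\OO_W\to0,
\end{equation}
where $L$ is a line bundle on a smooth rational or complete intersection curve $C$ and $W$ is a finite set. He assumes, among other things, that $C$, $W$ and $\Sing(F)$ are disjoint and that $h^0(\omega_C(4)\otimes L^{-2})=0$. Not all components are generically reduced, as Lavrov \cite{Lav} showed for $\mathcal{M}(14)$. Global descriptions are available for particular Chern classes; see \cite{ABJR,AJO} for recent results.

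We address the converse question of what the general sheaf of a generically reduced component must look like. A priori $Q$ could have fat points, embedded points, or arbitrary multiple structures along curves. Theorem \ref{local} shows that, for every rank and all Chern classes, the general sheaf has the form (\ref{main}), where
\begin{itemize}
\item $W$ is reduced and disjoint from $\operatorname{Supp}L\cup\Sing(F)$;
\item $L$ is a twist of the dualizing sheaf of a Cohen--Macaulay curve $C$, given at its general points by equations $u=v^m=0$;
\item outside $W$ the sheaf $E$ is locally generated by $r+1$ elements.
\end{itemize}
Thus any component whose general sheaf violates one of these conditions is generically non-reduced.

Theorem \ref{global} bounds the number of conditions that a complete family can impose on $F$ and $C_{\rm red}$ by the dimension of their obstruction spaces. When these spaces vanish, the irreducible components of $C$ are disjoint from each other and from $\Sing(F)$, and Ivanov's condition on $L$ is necessary along each smooth one. Theorem \ref{converse}, which adapts his computation, shows that it is also sufficient.

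The starting point is Tyurin's observation that sheaves on a Fano threefold restrict to Lagrangian families on an anticanonical surface; see \cite{Bea} and, for curves, \cite{IM}. On a generically reduced component, every first order deformation of the general sheaf preserves its singularities. We show that a Lagrangian subspace can have this property only for mild singularities.

Section 2 contains the linear algebra of restriction to a surface. In Section 3 it is applied to plane sections of a general sheaf. The theorems are proved in Section 4.

\section{Restriction to surfaces}

We write $\langle\ ,\ \rangle$ for the Serre pairing, given by composition followed by the trace (see \cite[Ch.~10]{HL}).

\begin{Lemma}\label{lagr}
Let $E$ be torsion-free, $S\subset\PP$ a smooth surface of degree $m$, and $G=E|_S$. Let $V\subset\Ext^1_S(G,G)$ be the image of $\Ext^1(E,E)$. Then its annihilator $V^\perp\subset\Ext^1_S(G,G(m-4))$ is the image of $\Ext^1(E,E(m-4))$. In particular, $V^\perp=V$ if $m=4$, and $cV^\perp\subset V$ for every cubic form $c$ if $m=1$.
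\end{Lemma}

\begin{proof}
Since $E$ is torsion-free, $G$ is also its derived restriction. The triple $0\to E(-4)\to E(m-4)\to G(m-4)\to0$ gives an exact sequence
$$
\Ext^1(E,E(m-4))\to\Ext^1_S(G,G(m-4))\to\Ext^2(E,E(-4)).
$$
The trace commutes with the connecting map $H^2(\omega_S)\to H^3(\omega_{\PP})$. Hence the second arrow is, up to sign, the transpose of the restriction map $\Ext^1(E,E)\to\Ext^1_S(G,G)$.
\end{proof}

Let $P$ be a bounded complex on the plane with coordinates $y,z$, whose cohomology has finite length and is supported at the origin. Represent it by a complex $(P,d)$ of finite-dimensional modules, on which $y,z$ act by operators $Y,Z$. The Koszul resolution of the diagonal identifies $\mathrm{RHom}(P,P)$ with the differential graded algebra
$$
\End_\CC(P)\otimes\Lambda(\eta,\zeta),\qquad \deg\eta=\deg\zeta=1,
$$
with differential $[d+Y\eta+Z\zeta,\ \cdot\ ]$. Up to a universal nonzero factor, the Serre trace associated with $dy\wedge dz$ is the supertrace of the coefficient of $\eta\zeta$. It makes $\Ext^1(P,P)$ a symplectic space. The classes $\eta,\zeta$ correspond to translations of $P$. Setting $\zeta=0$ gives the forgetful map to $\mathrm{RHom}_{\CC[y]}(P,P)$.

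Let $\nu(P)$ be the total number of Jordan blocks of $y$ on the cohomology of $P$, and let $\chi(P)=\sum(-1)^i\dim H^i(P)$. For a subspace $U_0\subset\Ext^1(P,P)$ put
$$
U=U_0+\CC\eta+\CC\zeta,\qquad \varrho(U_0)=\text{the rank of the form }\langle\ ,\ \rangle\text{ on }U^\perp .
$$

\begin{Lemma}\label{jordan}
Suppose that for all small $\lambda\in\CC$ the Jordan types of $y+\lambda z$ on the spaces $H^i(P)$ are independent of $\lambda$, and that $U_0$ maps to zero in $\Ext^1_{\CC[y+\lambda z]}(P,P)$. Then $\varrho(U_0)\geq2(\nu(P)-2)$. If $\chi(P)\neq0$, then $\varrho(U_0)\geq2(\nu(P)-1)$.
\end{Lemma}

\begin{proof}
Put $\nu=\nu(P)$. An endomorphism $A$ of $P$ in the derived category of $\CC[y]$ is represented by a cocycle $A+h\eta$. It defines a class
$$
\gamma_A=(A+h\eta)\zeta\in\Ext^1(P,P).
$$
Since $\zeta^2=0$, this class is orthogonal to $U_0$, to $\zeta$, and to all other classes of the same form. It is orthogonal to $\eta$ if $\str A=0$.

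In the same way an endomorphism $A'$ over $\CC[y+\lambda z]$ defines $\gamma'_{A'}=(A'+h'\eta)(\zeta-\lambda\eta)$. These classes are mutually orthogonal, and lie in $U^\perp$ if $\str A'=0$. Multiplication gives
$$
\langle\gamma_A,\gamma'_{A'}\rangle=\pm\lambda\str(AA'),
$$
and the supertrace may be computed on cohomology.

Over a polynomial ring in one variable, $P$ is the sum of its shifted cohomology modules. Let $A_1,\dots,A_\nu$ be the projectors onto the Jordan blocks of $y$, and put $n_i=\str A_i\neq0$. As the Jordan types are constant, we can choose projectors $A'_i$ for $y+\lambda z$ whose actions on cohomology tend to those of $A_i$ as $\lambda\to0$. The matrix $(\str A_iA'_j)$ then tends to $\operatorname{diag}(n_1,\dots,n_\nu)$.

On the hyperplane $\sum n_ia_i=0$ this diagonal form has rank at least $\nu-2$. It has rank $\nu-1$ if $\sum n_i=\chi(P)$ is nonzero. For small $\lambda\neq0$, the classes $\sum a_i\gamma_{A_i}$ and $\sum a'_i\gamma'_{A'_i}$ with $a,a'$ in this hyperplane lie in $U^\perp$. Their Gram matrix has at least twice that rank.
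\end{proof}

\begin{Lemma}\label{socle}
Let $P$ belong to a flat family, over a smooth base, of modules supported at the origin whose socles all have dimension at least $2$. If $U_0$ is the image of the Kodaira--Spencer map at $P$, then $\varrho(U_0)\geq4$.
\end{Lemma}

\begin{proof}
Let $n$ be the length of $P$. We count commuting nilpotent pairs $(Y,Z)$ of size $n$ according to the Jordan type of $Y$, as in \cite{Bar}. If $Y$ has $\nu$ blocks, its centralizer modulo the radical is a product of matrix algebras whose sizes add up to $\nu$. Thus the nilpotent elements of the centralizer form an irreducible subset of codimension $\nu$. The pairs with $Y$ of the given type form an irreducible set of dimension $n^2-\nu$.

If $\nu=1$, the socle is simple. If $\nu=2$, it is simple for at least one pair: let $Z$ embed the smaller block into the larger one and kill the larger one. Hence the pairs with non-simple socle form a set of dimension at most $n^2-3$.

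Put $h=\dim\End(P)$. The orbit of $P$ has dimension $n^2-h$, so $\dim U_0\leq h-3$ and $\dim U\leq h-1$. By Serre duality and Riemann--Roch, $\dim\Ext^1(P,P)=2h$. Since $\langle\eta,\zeta\rangle\neq0$, we have $\dim(U\cap U^\perp)\leq\dim U-2$. Therefore
$$
\varrho(U_0)\geq(2h-\dim U)-(\dim U-2)\geq4.
$$
\end{proof}

\section{Plane sections of a general sheaf}

Fix affine coordinates $x,y,z$ on a chart $\{x_0\neq0\}\subset\PP$. Let $o$ be the origin and $H$ the plane $x=0$. The three translations define classes $\tau_x,\tau_y,\tau_z\in\Ext^1(E,E)$.

Suppose that $H$ contains no curve of $\Sing(E)$, and put $G=E|_H$. The cone of $G\to G^{\vee\vee}$ has cohomology of finite length in degrees $-1$ and $0$. Denote by $P$ its direct summand supported at $o$. It comes with a morphism
$$
e\colon P\to G[1].
$$

\begin{Lemma}\label{strata}
Let $E_b$ be a general member of a complete family and let $p\in\PP$ be any point. There is $g\in\mathrm{PGL}_4$ with $g(o)=p$ such that $H$ contains no singular curve of $E=g^*E_b$, and $E$ belongs to a family over a smooth variety $\Omega$ with the following properties.
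\begin{itemize}
\item[(a)] The Kodaira--Spencer classes of $\Omega$, together with $\tau_x,\tau_y,\tau_z$, span $\Ext^1(E,E)$. If $p$ is a general point of a curve in $\Sing(E_b)$, then $\tau_x$ can be omitted.
\item[(b)] The morphisms $e$ form a family $\mathbf{P}\to\mathbf{G}[1]$ over $\Omega$, and the cohomology sheaves of $\mathbf{P}$ are flat over $\Omega$. The socle of $H^0(P)$ has constant dimension. The Jordan types of $y+\lambda z$ on $H^i(P)$ are constant for small $\lambda$ and for points of $\Omega$ near $E$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Sigma\subset\PP\times B$ be smooth, irreducible and locally closed. The variety
$$
\widetilde\Sigma=\{(g,b)\mid(g(o),b)\in\Sigma\}
$$
is smooth and irreducible, and it carries the family $g^*E_b$. By generic flatness it has a dense open subset $\Omega$ over which the following hold. The plane $H$ contains no singular curve, the double dual commutes with base change, and the summand of the cone at $o$ splits off and has flat cohomology. We may also assume that the socle dimension and the Jordan types of $y$ are constant on $\Omega$. The substitution $y\mapsto y+\lambda z$ preserves $H$ and $o$ and acts on $\widetilde\Sigma$. Since $\Omega$ is open, (b) follows.

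The image of $\Omega$ is open in $\Sigma$. By Noetherian induction, $\PP\times B$ is therefore a finite union of strata $\Sigma$ for which $\Omega\to\Sigma$ is surjective. After shrinking $B$, all nonempty strata are smooth over $B$. Then the tangent space of $\Omega$ surjects onto $T_bB$ and contains the Lie algebra of the stabilizer of $o$. Together with the translations it spans the tangent space of $\mathrm{PGL}_4\times B$. This proves the first part of (a).

If $p$ is a general point of a curve $\Gamma$, its stratum contains an open subset of $\Gamma\times\{b\}$. Choose $g$ so that $g(H)$ is transversal to $\Gamma$ at $p$. The motion of $p$ along $\Gamma$ then replaces $\tau_x$.
\end{proof}

\begin{Lemma}\label{key}
In the situation of Lemma \ref{strata}:
\begin{itemize}
\item[(i)] $\nu(P)\leq3$, and $\nu(P)\leq2$ if $\chi(P)\neq0$;
\item[(ii)] if $H^{-1}(P)=0$, then the socle of $H^0(P)$ has dimension at most $1$;
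\item[(iii)] if $p$ is a general point of a singular curve, then $\nu(P)=1$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $U_0\subset\Ext^1(P,P)$ be the Kodaira--Spencer image of $\mathbf{P}$. We claim that $\varrho(U_0)\leq2$, and that $\varrho(U_0)=0$ in case (iii).

Let $\gamma\in\Ext^1(P,P)$. We have $\Hom(G^{\vee\vee},P[1])=0$, because $G^{\vee\vee}$ is locally free and $P$ has finite support and no cohomology in positive degrees. Hence $\gamma=\beta e$ for some $\beta\colon G\to P$, where we omit shifts from the notation. Choose $\beta$ linearly in $\gamma$.

The cubic $c=x_0^3$ is invertible on $P$, so we can define
$$
\alpha(\gamma)=e\,c^{-1}\beta\in\Ext^1_H(G,G(-3)).
$$
Call $t\in\Ext^1_H(G,G)$ and $u\in\Ext^1(P,P)$ compatible if $te=\pm eu$. For such a pair, cyclicity of the trace gives
\begin{equation}\label{trace}
\langle\alpha(\gamma),t\rangle=\pm\langle\gamma,u\rangle .
\end{equation}
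Every Kodaira--Spencer class of $\mathbf{G}$ is compatible with an element of $U_0$. The restrictions of $\tau_y,\tau_z$ are compatible with $\eta,\zeta$. Put
$$
\Pi=\{\gamma\in U^\perp\mid\langle\alpha(\gamma),\tau_x|_H\rangle=0\}.
$$
By Lemma \ref{strata}(a) and (\ref{trace}), $\alpha(\Pi)\subset V^\perp$. The subspace $\Pi$ has codimension at most 1 in $U^\perp$, and equals $U^\perp$ in case (iii).

Take $\gamma,\gamma'\in\Pi$. By Lemma \ref{lagr}, the class $c\,\alpha(\gamma)=e\beta$ lies in $V$. It is compatible with $\gamma$, since $(e\beta)e=e\gamma$. Thus
$$
0=\langle\alpha(\gamma'),c\,\alpha(\gamma)\rangle=\pm\langle\gamma',\gamma\rangle .
$$
So $\Pi$ is isotropic, which proves the claim.

Next we check the hypothesis of Lemma \ref{jordan}. Put $y'=y+\lambda z$ and work on a small affine open subset of $\Omega$. The sheaf $H^0(\mathbf{P})$ is locally free over $\OO_\Omega$, so it has projective dimension at most 1 over $\OO_\Omega[y']$. Hence $\mathbf{P}$ splits over this ring into its two shifted cohomology modules. Each is a vector bundle with a nilpotent endomorphism of constant Jordan type, and so is an analytically locally trivial family of $\CC[y']$-modules. Consequently $U_0$ maps to zero in $\Ext^1_{\CC[y']}(P,P)$.

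Now (i) follows from Lemma \ref{jordan} and (ii) from Lemma \ref{socle}. In case (iii), $F$ is locally free and $Q$ is pure at the point, so $P$ is the nonzero module $(Q|_H)_o$. Lemma \ref{jordan} gives $\nu(P)=1$.
\end{proof}

\section{Structure of components}

We keep the notation (\ref{hull}) and put $E^\natural=\ker(F\to L)$. Then $E^\natural/E=Q_0$. The sheaf $E^\natural$ has depth at least 2 at every closed point, and $\Sing(E^\natural)=\operatorname{Supp}L\cup\Sing(F)$.

\begin{Theorem}\label{local}
Let $E$ be a general member of a complete family of rank $r$ sheaves on $\PP$, for example a general sheaf of a generically reduced component. Then:
\begin{itemize}
\item[(i)] $Q=L\oplus\OO_W$, where $W$ is a reduced finite set disjoint from $\operatorname{Supp}L\cup\Sing(F)$.
\item[(ii)] $E^\natural$ is locally generated by $r+1$ elements. If $L\neq0$, it is the tensor product of $\omega_C$ and a line bundle on a Cohen--Macaulay curve $C$.
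\item[(iii)] At a general point of each irreducible component of $C$ there are local coordinates $u,v,w$ and an integer $m\geq1$ such that $E\simeq\OO^{r-1}\oplus(u,v^m)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Shrink the base so that two numbers are constant: the number of points of $\operatorname{Supp}Q_0$, and the number of them lying on $\Sing(E^\natural)$. By versality, no small deformation of $E$ changes these numbers.

Fix a point $p$ and move it to $o$ as in Lemma \ref{strata}. We work with stalks at this point. The module $G^\natural=E^\natural|_H$ has positive depth and is locally free on the punctured neighbourhood, so it is torsion-free. Put $P^\natural=(G^\natural)^{\vee\vee}/G^\natural$. Since $E^\natural$ has projective dimension at most 1,
$$
\sExt^1(E^\natural,\OO)\otimes\OO_H\simeq\sExt^1_H(G^\natural,\OO_H)\simeq\sExt^2_H(P^\natural,\OO_H).
$$
The number of generators of the left side is the number of relations in a minimal presentation of $E^\natural$. Therefore
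\begin{equation}\label{gens}
E^\natural\text{ is minimally generated by }r+\dim\operatorname{soc}P^\natural\text{ elements.}
\end{equation}
Restricting $0\to E\to E^\natural\to Q_0\to0$ to $H$, we find
\begin{equation}\label{coh}
H^{-1}(P)=\ker(x\colon Q_0\to Q_0),\qquad 0\to Q_0/xQ_0\to H^0(P)\to P^\natural\to0 .
\end{equation}
In particular, $\chi(P)$ is the length of $P^\natural$.

Suppose that $Q_0$ has length $n>0$ at $p$. Then both cohomology modules of $P$ are nonzero. If $y$ has a single Jordan block on $H^0(P)$, then $Q_0$ is cyclic over $\CC[x,y]$. If it has a single block on $H^{-1}(P)$, then the dual of $Q_0$ is cyclic over $\CC[x,y]$. In these cases $Q_0\simeq\OO_Z$, respectively $Q_0\simeq\omega_Z$, for a scheme $Z$ which is embedded by the projection to the $(x,y)$-plane.

The length $n$ subschemes of $\mathbb{A}^3$ with this embedding property form a rank $n$ vector bundle $\mathcal{H}$ over $\mathrm{Hilb}^n(\mathbb{A}^2)$, the fibre coordinate being the function $z$. By \cite{Fog}, $\mathcal{H}$ is smooth and irreducible of dimension $3n$, and its general member is reduced. By \cite{Bri}, the members supported at a given point form a subset of dimension $(n-1)+(n-1)$.

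First assume that $E^\natural$ is not free at $p$. Then $\chi(P)>0$, and Lemma \ref{key}(i) shows that each cohomology module of $P$ is a single Jordan block. Thus $Q_0\simeq\omega_Z$. The quotient $P^\natural$ of $H^0(P)$ has simple socle, so by (\ref{gens}) the sheaf $E^\natural$ is the cokernel of a map $\OO\to\OO^{r+1}$ near $p$.

Consider the pairs $(Z',\varphi)$, where $Z'\in\mathcal{H}$ is near $Z$ and $\varphi\in\Hom(E^\natural,\omega_{Z'})$. They are cut out by $n$ equations in a vector bundle of rank $(r+1)n$ over $\mathcal{H}$. Every component of the space of pairs thus has dimension at least $(r+3)n$. The pairs for which $Z'$ is supported at a single point of $\Sing(E^\natural)$ form a set of dimension at most
$$
1+(2n-2)+(r+1)n=(r+3)n-1.
$$
Hence $E^\natural\to Q_0$ has small deformations in which the point either splits or leaves $\Sing(E^\natural)$; compare the detaching of embedded points in \cite{CN}. Their kernels are small deformations of $E$ which change one of our two numbers. This is a contradiction.

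So $E^\natural$ is free at $p$. Since $\nu(P)\leq3$, at least one cohomology module of $P$ is a single block, and $Q_0$ is $\OO_Z$ or $\omega_Z$ with $Z\in\mathcal{H}$. Deform $Z$ to $n$ distinct points. The surjection from the free module $E^\natural$ extends along this deformation, so $n=1$. This proves (i).

At a point outside $W$ we have $P=P^\natural$. Lemma \ref{key}(ii) and (\ref{gens}) give the bound on generators, so $\sExt^1(E^\natural,\OO)$ is locally cyclic. Since $\sExt^2(F,\OO)=0$, it surjects onto the pure sheaf $\sExt^2(L,\OO)$. The latter is therefore a line bundle on a Cohen--Macaulay curve $C$, and dualizing gives (ii).

At a general point of $C$, Lemma \ref{key}(iii) gives $L|_H\simeq\CC[y]/(y^m)$. Hence $L$ is locally isomorphic to $\OO_C$, and $C$ has embedding dimension at most 2. So $C$ is a multiple of a smooth curve on a smooth surface, which proves (iii).
\end{proof}

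We turn to the relative position of $F$ and $C$. Let $f\colon\Gamma\to\PP$ be the normalization of $C_{\rm red}$, let $d=\deg C_{\rm red}$, and let $R$ be the divisor of zeros of $df$. Let $N$ be the quotient of $f^*T_{\PP}/T_\Gamma$ by its torsion. Riemann--Roch gives $\chi(N)=4d-\deg R$. After shrinking $B$, the triples (\ref{hull}) and the maps $f$ form flat families, with $\Gamma$ smooth over $B$. We obtain a Kodaira--Spencer map
$$
\kappa\colon T_bB\to\Ext^1(F,F)\oplus H^0(N).
$$
On a curve along which $F$ is locally free and $L$ is invertible, put
$$
K=\ker(F|_C\to L),\qquad\mathcal{T}=K^\vee\otimes L .
$$
For $r=2$ and $c_1=0$ we have $\mathcal{T}=L^2$.

\begin{Theorem}\label{global}
For a general member $E$ of a complete family,
\begin{equation}\label{ineq}
\dim\operatorname{coker}\kappa+\deg R\ \leq\ \dim\Ext^2(F,F)+h^1(N).
\end{equation}
Suppose that $\Ext^2(F,F)=0$ and $H^1(N)=0$. Then:
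\begin{itemize}
\item[(i)] $f$ is an immersion, and every small deformation of the pair $(F,f)$ occurs in the family. The irreducible components of $C$ are disjoint from each other and from $\Sing(F)$.
\item[(ii)] $H^1(C_1,\mathcal{T}(-4))=0$ for every component $C_1$ of $C$ which is smooth as a scheme.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $S$ be a general quartic, with symplectic form $\sigma$. It avoids $W$ and $\Sing(F)$ and meets $C_{\rm red}$ transversally at points $q_1,\dots,q_{4d}$. Restriction gives
\begin{equation}\label{onS}
0\to G\to F_S\to Q_S\to0,
\end{equation}
where $F_S$ is locally free and $Q_S$ has length $m_j>0$ at $q_j$. For two first order deformations $t,t'$ of this triple, additivity of the trace gives
\begin{equation}\label{add}
\langle t_G,t'_G\rangle=\langle t_F,t'_F\rangle-\langle t_Q,t'_Q\rangle .
\end{equation}
Put
$$
\mathcal{U}=\Ext^1_S(F_S,F_S)\oplus\bigoplus_jT_{q_j}S .
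$$
The variation of $F_S$ and of the points $q_j$ defines a map $\rho\colon T_bB\to\mathcal{U}$, which factors through $\kappa$.

Given $u=(\xi,(v_j))\in\mathcal{U}$, deform $F_S$ by $\xi$, translate $Q_S$ at $q_j$ by $v_j$ in local coordinates, and extend the surjection. Let $\tilde u\in\Ext^1_S(G,G)$ be the class of the kernel.

By the description in Section 2, the pairing of a class $\delta Y\eta+\delta Z\zeta$ with a translation depends only on the traces of $\delta Y$ and $\delta Z$. If the support moves with velocity $v$, these traces are the coordinates of $m_jv$. Equip $\mathcal{U}$ with the nondegenerate form given by the Serre pairing on the first summand and the corresponding nonzero multiples of $m_j\sigma$ on the others. Then (\ref{add}) yields
\begin{equation}\label{pair}
\langle\tilde u,t_G\rangle=\langle u,\rho(t)\rangle,\qquad\langle\tilde u,\tilde u'\rangle=\langle u,u'\rangle
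\end{equation}
for $t\in T_bB$ and $u,u'\in\mathcal{U}$.

The classes $t_G$ fill the subspace $V$ of Lemma \ref{lagr}, because the family is complete. If $u,u'$ are orthogonal to the image of $\rho$, then $\tilde u,\tilde u'\in V^\perp=V$, and so $\langle u,u'\rangle=0$. Thus $(\operatorname{im}\rho)^\perp$ is isotropic, and
\begin{equation}\label{rank}
\operatorname{rk}\kappa\geq\operatorname{rk}\rho\geq\tfrac12\dim\Ext^1_S(F_S,F_S)+4d .
\end{equation}
By Lemma \ref{lagr} applied to $F$, the first term on the right is the rank of the restriction map on $\Ext^1(F,F)$. The kernel of that map is a quotient of $\Ext^1(F,F(-4))=\Ext^2(F,F)^*$. Since $4d=h^0(N)-h^1(N)+\deg R$, we obtain (\ref{ineq}).

Now suppose that both obstruction spaces vanish. Then $R=0$ and $\kappa$ is surjective. The deformation spaces of $F$ and $f$ are smooth, so $B$ maps smoothly to their product. Moving the connected components of $\Gamma$ by independent general projective transformations makes their images disjoint from each other and from $\Sing(F)$. This is an open condition, so it holds for general $b$. This proves (i). Equality holds throughout (\ref{rank}), so we also have $\ker\rho=\ker\kappa$.

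For (ii), take $v\in H^0(\mathcal{T}|_{C_1\cap S})$ and regard it as an element of $\Hom(G,Q_S)$. It comes from a deformation of (\ref{onS}) which changes only the surjection. By (\ref{add}), its class in $\Ext^1_S(G,G)$ is orthogonal to $V$ and to all $\tilde u$. Hence this class equals $t_G$ for some $t\in T_bB$, and $\rho(t)=0$ by (\ref{pair}).

It follows that $\kappa(t)=0$. So $t$ is induced by an element $w\in\Hom(E,Q)$ which does not move $C_1$, that is, $w|_{C_1}\in H^0(C_1,\mathcal{T})$. The difference $w|_S-v$ has zero class in $\Ext^1_S(G,G)$, so it comes from $\Hom(G,F_S)=\End(F_S)$. Every endomorphism of $F_S$ lifts to $F$, because $\Ext^1(F,F(-4))=0$. Correcting $w$ by such a lift, we see that
$$
H^0(C_1,\mathcal{T})\to H^0(\mathcal{T}|_{C_1\cap S})
$$
is surjective. Hence $H^1(\mathcal{T}(-4))\to H^1(\mathcal{T})$ is injective. Dually, every section of $\mathcal{T}^\vee\otimes\omega_{C_1}(4)$ is divisible by the equation of $S$. Since $S$ is general, there are no nonzero sections.
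\end{proof}

The last theorem follows the tangent space computation of \cite{Iv}.

\begin{Theorem}\label{converse}
Let $F$ be a reflexive sheaf with smooth deformation space, and let $C$ be a locally complete intersection curve at which the Hilbert scheme is smooth. Let $W$ be a finite set, and assume that $C$, $W$ and $\Sing(F)$ are pairwise disjoint. Define $E$ by (\ref{main}), where $L$ is invertible on $C$ and $H^1(\mathcal{T}(-4))=0$. Then the deformations of these data give a complete family containing $E$.
\end{Theorem}

\begin{proof}
The obstructions to deforming the quotient $F|_C\to L$ along with $F$ and $C$ lie in $H^1(\mathcal{T})$. This group is a quotient of $H^1(\mathcal{T}(-4))$, so it vanishes. The point quotients are unobstructed. Hence the data have a smooth parameter space.

Let $i\colon E\to F$ be the inclusion and take $t\in\Ext^1(E,E)$. The obstruction to extending $it\in\Ext^1(E,F)$ to a class in $\Ext^1(F,F)$ lies in
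$$
\Ext^2(Q,F)=H^0(\sExt^2(L,F))=H^0(F\otimes L^{-1}\otimes\omega_C(4)).
$$
Its image in $H^0(\sExt^2(L,L))=H^0(\omega_C(4))$ is zero, since $E\to F\to L$ is zero. So it belongs to $H^0(\mathcal{T}^\vee\otimes\omega_C(4))=H^1(\mathcal{T}(-4))^*=0$.

Thus $i$ extends to an embedding of the deformation $t$ into a deformation of $F$. The cokernel is a flat deformation of $L\oplus\OO_W$. It is locally cyclic, and hence is a line bundle on a deformation of $C\sqcup W$. The Kodaira--Spencer map is therefore surjective at $E$, and the same argument applies to nearby members.
\end{proof}

For $\mathcal{M}(k)$ the three theorems give the following criterion. Consider a component whose general sheaf has $\Ext^2(F,F)=0$, and for which $L$ has generic length one along smooth irreducible curves $C_i$ with $H^1(N_{C_i/\PP})=0$. Such a component is generically reduced \emph{if and only if} its general sheaf is a kernel
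$$
0\to E\to F\to\bigoplus_iL_i\oplus\OO_W\to0,
$$
where $W$ is reduced, the sets $C_i$, $W$, $\Sing(F)$ are pairwise disjoint, and each $L_i$ is a line bundle on $C_i$ with $h^0(\omega_{C_i}(4)\otimes L_i^{-2})=0$.

Multiple curves cannot be excluded from Theorem \ref{local}. Indeed, Theorem \ref{converse} applies to a general double line of sufficiently negative genus \cite{NNS}, with $L$ sufficiently ample. Nor can the vanishing hypothesis be dropped from Theorem \ref{global}(i). The union of a plane quartic and a line meeting it transversally to the plane is arithmetically Cohen--Macaulay, and is the general member of a generically smooth component of the Hilbert scheme by \cite{Ell}. Theorem \ref{converse} gives complete families in which the two curves always meet. If $\Ext^2(F,F)=0$, both sides of (\ref{ineq}) then equal 1.

Theorem \ref{local} needs no hypothesis on $F$ or $C$. For example, it shows that for every odd $c_3\leq-1$ the smoothable component of $\mathcal{M}(-1,1,c_3)$ studied in \cite{ABJR} is the only generically reduced one.

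These results do not give a list of all components of $\mathcal{M}(k)$. They take the moduli of reflexive sheaves and of space curves as input, and they leave open the enumeration of the generically non-reduced components.

\end{document}
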